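\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Hn}{{\mathbb H}^n}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\QC}{{\rm QC}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title{On the extension of BMO and VMO maps into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded mean oscillation, vanishing mean oscillation, extension, hyperbolic space, Carnot group, covering dimension}

\begin{abstract}
We study the extension of maps of bounded or vanishing mean oscillation from an arbitrary measurable subset of $\Rn$, when the values must stay in a given metric space $Y$. We prove that Wolff's extension theorem holds for $Y$ if and only if coarsely Lipschitz maps from subsets of hyperbolic $n$-space into $Y$ can be extended. For complete $Y$ the same condition gives $\VMO$ extensions from bounded sets. A closed manifold satisfies it exactly when it is $(n-1)$-connected, and a Carnot group satisfies it for every $n$. As an application, the maximal ideal space of $\VMO\cap L^\infty$ on a closed $n$-manifold has covering dimension $n$.
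\end{abstract}

\maketitle

\section{Introduction}
The definitions of $\BMO$, due to John and Nirenberg \cite{JN}, and of $\VMO$, due to Sarason \cite{Sarason}, make sense for maps into any metric space $(Y,d)$. Throughout, cubes have sides parallel to the axes, $\ell(Q)$ is the sidelength of $Q$, and measurable maps have separable range. For measurable $F:\Rn\to Y$ put
$$\omega(F,t):=\sup_{\ell(Q)<t}\fint_Q\fint_Q d(F(x),F(y))\,dx\,dy,\qquad \|F\|_{\BMO}:=\omega(F,\infty).$$
We write $F\in\BMO(\Rn;Y)$ if $\|F\|_\BMO<\infty$, and $F\in\VMO(\Rn;Y)$ if in addition $\omega(F,t)\to0$ as $t\to0$. When $Y$ is a closed manifold, these are the classes in which Brezis and Nirenberg \cite{BN} developed their degree theory.

For $Y=\R$ the extension problem is well understood. Jones \cite{Jones} showed that the extension domains for $\BMO$ are the uniform domains. Butaev and Dafni \cite{BD} proved the same for $\VMO$ on bounded domains, and later treated the nonhomogeneous spaces \cite{BD2,BD3}. On an arbitrary measurable set $E$, the relevant quantity is
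$$W_E(f,t):=\inf\Big\{\lambda>0:\ \sup_{\ell(Q)<t}\frac1{|Q|^2}\int_{Q\cap E}\int_{Q\cap E}e^{d(f(x),f(y))/\lambda}\,dx\,dy\le2\Big\}.$$
Set $W_E(f):=W_E(f,\infty)$. The John--Nirenberg inequality, applied to the functions $d(F,c)$ with $c\in Y$, gives
\begin{equation}\label{nec}
W_E(F|_E,t)\le C\,\omega(F,t),\qquad 0<t\le\infty .
\end{equation}
Wolff's theorem (see \cite[Section IV.5]{GR}) says, in an equivalent form, that a real function with $W_E(f)<\infty$ has an extension in $\BMO(\Rn)$. Holden \cite{Holden} found a criterion of the same type for $\VMO$ on bounded sets. Kurki and Mudarra \cite{KM} proved the version of Wolff's theorem for weights on doubling metric measure spaces.

These constructions use the linear structure of the target. Applied to the components of a map into a manifold, they give an extension which may leave every tubular neighborhood of the manifold, however small its $\BMO$ norm is. Nonlinear targets have been studied for Lipschitz maps \cite{LS} and for Sobolev maps \cite{HL}, but we know of no counterpart of Wolff's theorem for them. In this paper we determine all targets for which it holds. Let $(\Hn,\dH)$ be real hyperbolic space of dimension $n$, with ${\mathbb H}^1=\R$.

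\begin{definition}
We say that $Y$ satisfies condition $(H_n)$ if there is a constant $\kappa$ such that, for all $Z\subset\Hn$ and $L>0$, every $g:Z\to Y$ with
\begin{equation}\label{coarse}
d(g(z),g(z'))\le L\,(1+\dH(z,z')),\qquad z,z'\in Z,
\end{equation}
has an extension to $\Hn$ satisfying \eqref{coarse} with $\kappa L$ in place of $L$.
\end{definition}

\begin{theorem}\label{thm1}
Let $Y$ be a metric space and $n\ge1$.

{\rm (i)} Assume $Y$ satisfies $(H_n)$. Then for every measurable $E\subset\Rn$, every measurable $f:E\to Y$ with $W_E(f)<\infty$ has an extension $F\in\BMO(\Rn;Y)$ with
\begin{equation}\label{ext}
\|F\|_\BMO\le C\,W_E(f),
\end{equation}
where $C$ depends only on $n$ and $\kappa$.

{\rm (ii)} If moreover $Y$ is complete, $E$ is bounded and $W_E(f,t)\to0$ as $t\to0$, then $f$ has an extension $F\in\VMO(\Rn;Y)$ satisfying \eqref{ext}.

{\rm (iii)} Suppose that, with a fixed $C$, an extension satisfying \eqref{ext} exists whenever $E$ is a finite union of disjoint closed cubes and $f$ is constant on each of them. Then $Y$ satisfies $(H_n)$.
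\end{theorem}

By \eqref{nec}, the conditions on $f$ in (i) and (ii) are also necessary. The next theorem decides $(H_n)$ for the usual targets. Recall that $Y$ is {\em Lipschitz $(n-1)$-connected} if, for $0\le k\le n-1$, each $L$-Lipschitz map from the sphere ${\mathbb S}^k$ to $Y$ has a $CL$-Lipschitz extension to the ball. Banach spaces and ${\rm CAT}(0)$ spaces are examples.

\begin{theorem}\label{thm2}
{\rm (i)} Every complete Lipschitz $(n-1)$-connected space satisfies $(H_n)$.

{\rm (ii)} A closed connected Riemannian manifold $Y$ satisfies $(H_n)$ if and only if $\pi_k(Y)=0$ for $1\le k\le n-1$.

{\rm (iii)} Every Carnot group, with its Carnot--Carath\'eodory metric, satisfies $(H_n)$ for all $n$.
\end{theorem}

Part (i) and the sufficiency in (ii) follow quickly from the work of Lang and Schlichenmaier \cite{LS}. Part (iii) shows that $(H_n)$ is strictly weaker than Lipschitz connectivity, since Lipschitz maps from subsets of $\R^2$ into the first Heisenberg group need not have Lipschitz extensions \cite{BF,RW}.

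Together with \cite{BD} and \eqref{nec}, the two theorems show that a $\VMO$ map from a bounded uniform domain into a closed $(n-1)$-connected manifold, for example ${\mathbb S}^n$, extends to $\Rn$ with control of the norm. The freedom to use arbitrary sets has a further consequence, for Sarason's algebra $\QC=\VMO\cap L^\infty$ of complex quasicontinuous functions.

\begin{theorem}\label{thm3}
If ${\mathcal M}$ is a closed smooth manifold of dimension $n$, then the maximal ideal space of $\QC({\mathcal M})$ has covering dimension $n$. In particular, the invertible elements are dense in the algebra $\QC$ of the circle.
\end{theorem}

By \cite{Rieffel}, the topological stable rank of $\QC({\mathcal M})$ is therefore $\lfloor n/2\rfloor+1$. The stable ranks of the related algebra $H^\infty+C$ were found in \cite{MW}.

The dimension in $(H_n)$ is one lower than might be expected. The cubes of $\Rn$ form a hyperbolic space of dimension $n+1$, on which the averages of a $\BMO$ function are coarsely Lipschitz. This suggests condition $(H_{n+1})$, which would exclude ${\mathbb S}^n$. We use a smaller space instead. We show that $f$ is coarsely Lipschitz for a distance on $\Rn$ built from a function $h$ of bounded lower oscillation. Every Whitney cube of a set $\{h>k\}$ contains a point where $h\le k+C$, and projecting away from these points removes one dimension.

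Section~\ref{sec-not} introduces this distance and proves a filling lemma. In Section~\ref{sec-main} we derive Theorem~\ref{thm1} from three propositions, which are proved in Sections~\ref{sec-p1}--\ref{sec-p3}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{sec-app}.

\section{Notation and definitions}\label{sec-not}
Constants $C$ may depend on $n$ and $\kappa$. We use the $\ell^\infty$ norm on $\Rn$, except when discussing round balls and spheres, and write $Q(x,r)=\{y:|x-y|\le r\}$. The mean of $h$ on $Q$ is $h_Q$, and $M$ is the uncentered maximal operator over open cubes.

\subsection{Hyperbolic space}
In the model $\Hn=\R^{n-1}\times(0,\infty)$,
\begin{equation}\label{half}
1+\dH((p,s),(q,s'))\approx1+\Big|\log\frac s{s'}\Big|+\log\Big(1+\frac{|p-q|}{\max(s,s')}\Big).
\end{equation}
In the ball model, for $p,q$ on the sphere of radius $1-2^{-R}$, $R\ge1$,
\begin{equation}\label{ball}
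1+\dH(p,q)\approx1+\log(1+2^R|p-q|),
\end{equation}
and the upper bound also holds inside this sphere.

\subsection{Height functions}
The following are representatives of the classes BLO of Coifman and Rochberg \cite{CR} and VLO of Korey \cite{Korey}.

\begin{definition}
For a lower semicontinuous, locally integrable $h:\Rn\to(-\infty,\infty]$, let
$$[h]_t:=\sup_{\ell(Q)\le t}\big(h_Q-\inf_Qh\big),\qquad [h]:=[h]_\infty .$$
We call $h$ a height function if $[h]<\infty$, and a vanishing height function if also $[h]_t\to0$ as $t\to0$. For $x,y$ in $X_h:=\{h<\infty\}$ we put
$$Q_{xy}:=Q\big(\tfrac{x+y}2,|x-y|\big),\qquad \rho_h(x,y):=h(x)+h(y)-2\inf_{Q_{xy}}h\ \ge0.$$
\end{definition}

For example, $h(x)=-\log|x_n|$ is a height function, and by \eqref{half}
\begin{equation}\label{model}
1+\rho_h\approx1+\dH\quad\mbox{on }\{x_n>0\}.
\end{equation}

For any height function $h$ and $x,y\in Q\cap X_h$ we have $Q_{xy}\subset3Q$. Hence
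\begin{equation}\label{avg}
\rho_h(x,y)\le h(x)+h(y)-2\inf_{3Q}h,\qquad \fint_Q\fint_Q\rho_h\le C[h]_{3\ell(Q)}.
\end{equation}
We say that $G:X_h\to Y$ is {\em $\epsilon$-fine} if there are $K,r>0$ such that
$$d(G(x),G(y))\le\epsilon+K\rho_h(x,y)\quad\mbox{whenever }|x-y|\le r.$$

\begin{lem}\label{lem-meas}
An $\epsilon$-fine map is uniformly within $2\epsilon$ of a Borel map with countably many values.
\end{lem}

\begin{proof}
Consider the sets $\{x\in Q:h(x)<\inf_{3Q}h+\epsilon/(2K)\}$, with $Q$ dyadic and $\ell(Q)\le r$. They are Borel, and they cover $X_h$ by lower semicontinuity. On each of them $G$ oscillates by at most $2\epsilon$.
\end{proof}

\subsection{Whitney cells}
Let $\Omega\ne\Rn$ be open and $\delta(x)=\dist(x,\Omega^c)$. The Whitney cubes of $\Omega$ will be the maximal closed dyadic cubes $S$ with $\dist(S,\Omega^c)\ge10\ell(S)$. Then
\begin{equation}\label{whit}
10\ell(S)\le\delta<22\ell(S)\quad\mbox{on }S.
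\end{equation}
So touching cubes have sidelengths in ratio at most $2$, and a Whitney cube at distance less than $\ell(S)/2$ from $S$ touches $S$.

For $x\in\Omega$, let $\ell_x$ be the least sidelength of a Whitney cube containing $x$. Let $P(x)$ be the closed face of the dyadic grid of side $\ell_x$ which has $x$ in its relative interior. If $y\in P(x)$, then $\ell_y\le\ell_x$ and $P(y)\subset P(x)$. Equality holds for $y$ in the relative interior. Otherwise a smaller Whitney cube containing $y$ would have an ancestor of side $\ell_x$ which contains $x$ and is a finite union of smaller Whitney cubes.

We call the sets $P(x)$ {\em cells}, and cells of dimension zero {\em vertices}. Their relative interiors partition $\Omega$, and the relative boundary $\partial P$ of a cell is a union of cells of lower dimension. Each $\partial S$ is a union of cells of dimension at most $n-1$, and two of these either meet or are at least $\ell(S)/2$ apart. The same terms apply to a uniform grid of cubes. If $P,P'$ are cells or cubes which meet, then, working in each coordinate,
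\begin{equation}\label{box}
\mbox{for $p\in P$, $q\in P'$ there is $z\in P\cap P'$ with $|p-z|,|q-z|\le|p-q|$.}
\end{equation}

\begin{lem}\label{lem-fill}
Assume $(H_n)$. Let $\cS$ be a subfamily of a Whitney decomposition or of a uniform grid, let $R\ge1$, and let $I=[R,4R]$. Suppose that for each vertex $v\in\bigcup\cS$ we are given $\gamma_v:I\to Y$, with
$$d(\gamma_v(t),\gamma_v(t'))\le L(1+|t-t'|),\qquad d(\gamma_v(t),\gamma_{v'}(t))\le LR\quad(v,v'\in S\in\cS).$$
Then there is $\Gamma:\bigcup_{S\in\cS}\partial S\times I\to Y$ with $\Gamma(v,\cdot)=\gamma_v$ such that, for each $S\in\cS$:

{\rm (a)} for $p,q\in\partial S$ and $t,t'\in I$,
$$d(\Gamma(p,t),\Gamma(q,t'))\le CL\big(1+|t-t'|+\min\{R,\,2^{4R}|p-q|/\ell(S)\}\big);$$

{\rm (b)} if $\{\gamma_v(t):v\in S\}$ has diameter at most $L$, then $\Gamma(\partial S\times\{t\})$ has diameter at most $CL$.

\noindent Moreover, $\Gamma(\cdot,4R)$ extends to $\bigcup\cS$ so that {\rm (a)} and {\rm (b)} hold for $t=t'=4R$ with $S$ in place of $\partial S$.
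\end{lem}

\begin{proof}
Call $t$ {\em good} for a cell $P$ if $\{\gamma_v(t):v\in P\}$ has diameter at most $L$. It is then good for the cells in $\partial P$ as well. We define $\Gamma$ by induction on the dimension of the cells. We require that $\Gamma(P\times\{t\})\subset\{\gamma_v(t):v\in P\}$ for good $t$, and that
\begin{equation}\label{log}
d(\Gamma(p,t),\Gamma(q,t'))\le CL\Big(1+|t-t'|+\log\Big(1+2^{\min(t,t')}\frac{|p-q|}{\ell(S)}\Big)\Big)
\end{equation}
for $p,q$ in the part of $\partial S$ already treated. For vertices this holds by hypothesis, since the logarithm is at least $cR$ when $|p-q|\ge\ell(S)/2$.

Let $P\subset\partial S$ be a cell of the next dimension, and fix a vertex $v\in P$. For $t$ good for $P$ and $p\in P\setminus\partial P$, put $\Gamma(p,t)=\gamma_v(t)$. These values and those on $\partial P\times I$ together satisfy \eqref{log}, because for $q\in\partial P$
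$$d(\gamma_v(t),\Gamma(q,t'))\le L+d(\Gamma(q,t),\Gamma(q,t'))\le CL(1+|t-t'|).$$
Regard $P$ as a subset of $\R^{n-1}$, and embed $P\times I$ in $\Hn$ by $(p,t)\mapsto(p/\ell(S),2^{-t})$. By \eqref{half} and $(H_n)$, the map extends to $P\times I$ with \eqref{log}.

For points in two cells which meet, \eqref{log} now follows from \eqref{box}. For disjoint cells in $\partial S$, pass through a vertex of each: the left side is at most $CLR$, while the logarithm is at least $cR$. This completes the induction, and (a) and (b) follow.

For the last assertion, if $4R$ is good for $S$, give the interior of $S$ the value $\gamma_v(4R)$ for one vertex $v\in S$. Otherwise, identify $S/\ell(S)$ with the ball of radius $1-2^{-4R}$ by a bi-Lipschitz map, and apply \eqref{log}, \eqref{ball} and $(H_n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec-main}

\subsection{Key propositions}
The first proposition replaces Wolff's condition by a pointwise inequality. For real functions on all of $\Rn$, it amounts to the decompositions of $\BMO$ and $\VMO$ functions in \cite{CR} and \cite{Korey}.

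\begin{prop}\label{p1}
Let $Y$ be any metric space, and let $f:E\to Y$ satisfy $W_E(f)<1$. There are a height function $h$ with $[h]\le C$ and $\inf h=-\infty$, a set $Z\subset E\cap X_h$ with $|E\setminus Z|=0$, and a function $\eta\le C$ such that
\begin{equation}\label{point}
d(f(x),f(y))\le\eta(|x-y|)+\rho_h(x,y),\qquad x,y\in Z.
\end{equation}
If $E$ is bounded and $W_E(f,t)\to0$ as $t\to0$, we can take $h$ vanishing and $\eta(t)\to0$ as $t\to0$.
\end{prop}

\begin{prop}\label{p2}
Assume $(H_n)$. Let $h$ be a height function with $[h]\le L$ and $\inf h=-\infty$, and let $Z\subset X_h$. Every $g:Z\to Y$ with $d(g(x),g(y))\le L+\rho_h(x,y)$ has an extension $G:X_h\to Y$ with
$$d(G(x),G(y))\le C(L+\rho_h(x,y)).$$
\end{prop}

\begin{prop}\label{p3}
Assume $(H_n)$. Let $h$ be a vanishing height function and $Z\subset X_h$. Let $f:Z\to Y$ satisfy \eqref{point} with $\eta(t)\to0$ as $t\to0$. Then every $\epsilon$-fine extension of $f$ is uniformly within $C\epsilon$ of an $(\epsilon/2)$-fine extension of $f$.
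\end{prop}

\subsection{Proof of Theorem~\ref{thm1} parts (i) and (ii)}
If $W_E(f)=0$, then $f$ is constant almost everywhere. Otherwise we rescale $d$, which does not change $\kappa$, so that $W_E(f)=1/2$. Propositions~\ref{p1} and~\ref{p2} give an extension $G_0$ of $f|_Z$ with
$$d(G_0(x),G_0(y))\le C_0(1+\rho_h(x,y)).$$
By Lemma~\ref{lem-meas}, a bounded change of $G_0$ outside $Z$ makes it measurable. By \eqref{avg}, the resulting map has $\BMO$ norm at most $C$. After a change on a null set it extends $f$, which proves (i).

For (ii), Proposition~\ref{p3} gives $2^{-j}C_0$-fine extensions $G_j$ of $f|_Z$ with $d(G_j,G_{j+1})\le C2^{-j}$. Since $Y$ is complete, they converge uniformly to an extension $F$ which is $\epsilon$-fine for every $\epsilon>0$. By Lemma~\ref{lem-meas}, $F$ is measurable. Since $d(F,G_0)\le C$, we have $\|F\|_\BMO\le C$. Finally, for each $\epsilon$, \eqref{avg} gives $\omega(F,t)\le\epsilon+CK_\epsilon[h]_{3t}$ for small $t$. Hence $F\in\VMO(\Rn;Y)$.

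\subsection{Proof of Theorem~\ref{thm1} part (iii)}
Here constants may depend on the one in the hypothesis. Identify $\Hn$ with $\{x_n>0\}\subset\Rn$ and put $Q_z=Q(z,z_n/2)$. These cubes have uniformly bounded hyperbolic diameter. Let $g:Z\to Y$ satisfy \eqref{coarse}.

Suppose first that $Z$ is bounded in $\Hn$. Choose a maximal subset $Z_0\subset Z$ for which the cubes $Q_z$ are disjoint. It is finite. Let $E$ be the union of these cubes, and put $f=g(z)$ on $Q_z$. By \eqref{model}, $d(f(x),f(y))\le CL(1+\rho_h(x,y))$ with $h=-\log|x_n|$. Then \eqref{avg} and the John--Nirenberg inequality for $h$ give $W_E(f)\le CL$. So $f$ has an extension $F$ with $\|F\|_\BMO\le CL$.

For each $z\in\Hn$ choose $G(z)\in Y$ with $\fint_{Q_z}d(F,G(z))\le CL$, taking $G=g$ on $Z_0$. If $\dH(z,z')\le1$, then $Q_z$ and $Q_{z'}$ lie in a cube of comparable size, so $d(G(z),G(z'))\le CL$. Following geodesics, we obtain \eqref{coarse} for $G$ with constant $CL$. Every point of $Z$ is at bounded distance from $Z_0$, so we may reset $G=g$ on $Z$.

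For general $Z$, fix $o\in Z$ and let $U_i=\{2^i\le1+\dH(o,\cdot)<2^{i+1}\}$. For each even $i$, extend the restriction of $g$ to $Z\cap(U_0\cup\dots\cup U_{i+1})$, and use this extension on $U_i$. If $z\in U_i$, $z'\in U_j$ and $|i-j|\ge2$, then $\dH(z,o)+\dH(o,z')\le C\dH(z,z')$, so such points can be compared through $o$. Thus the enlarged map satisfies \eqref{coarse} with constant $CL$. Repeating the argument for this map and the odd $i$ completes the proof.

\section{Proof of Proposition~\ref{p1}}\label{sec-p1}
The first assertion is the case $r=\infty$ of the next lemma. Like the proof of Wolff's theorem in \cite{GR}, its proof uses the iteration of Rubio de Francia. The operator being iterated resembles the maximal operator of Christ and Goldberg \cite{CG}.

\begin{lem}\label{lem-point}
If $W_E(f,6r)<\lambda$, there is a height function $h$ with $[h]\le C\lambda$ and $\inf h=-\infty$ such that
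$$d(f(x),f(y))\le C\lambda+\rho_h(x,y)$$
for all $x,y\in E$ outside a null set with $|x-y|<r$.
\end{lem}

\begin{proof}
We may take $\lambda=1$. Fix one of the $3^n$ usual shifted dyadic grids. In it, consider only the cubes $P$ with $\ell(P)<6r$ and $u_P:=|P\cap E|/|P|>0$. By Fubini's theorem there are $c_P\in Y$ with
\begin{equation}\label{cP}
\fint_{P\cap E}e^{d(f,c_P)}\le2u_P^{-2}.
\end{equation}
Fix such a cube $Q$ and let $\phi=d(f,c_Q)$. For $x\in Q\cap E$, taking suprema over $P$ with $x\in P\subset Q$, set
$$N_Q(x)=\sup d(f(x),c_P),\qquad\phi^*(x)=\sup\fint_{P\cap E}\phi,\qquad U(x)=\sup u_P^{-1}.$$
By \eqref{cP} and Jensen's inequality, $d(c_P,c_Q)\le\log(2u_P^{-2})+\fint_{P\cap E}\phi$. Therefore $N_Q\le2\phi^*+\log(2U^2)$ almost everywhere, and
$$e^{N_Q/8}\le e^{\phi^*/2}+U^{1/2}.$$
By \eqref{cP}, $\int_{Q\cap E}e^{\phi/2}\le\sqrt2\,|Q|$. The dyadic maximal inequality in $L^2(E)$, applied to $e^{\phi/4}$, gives $\int_{Q\cap E}e^{\phi^*/2}\le C|Q|$. Summing over the maximal cubes with $u_P<1/s$ gives $|\{U>s\}|\le|Q|/s$. It follows that
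\begin{equation}\label{NQ}
\int_{Q\cap E}e^{N_Q/8}\le C|Q|.
\end{equation}

For $0\le w\in L^2(\Rn)$ define
$$Tw(x)=\chi_E(x)\sup_{P\ni x}e^{d(f(x),c_P)/16}\,w_P.$$
Let ${\mathcal Q}_k$ consist of the maximal cubes, among those considered, with $w_Q>2^k$. By \eqref{NQ},
$$\int(Tw)^2\le\sum_{k\in\mathbb Z}4^{k+1}\sum_{Q\in{\mathcal Q}_k}\int_{Q\cap E}e^{N_Q/8}\le C\sum_k4^k|\{Mw>2^k\}|\le C\int w^2.$$
Let ${\mathcal T}$ be the sum of $M$ and the operators $T$ of all the grids, and put
$$w=\sum_{j\ge0}(2\|{\mathcal T}\|_{L^2\to L^2})^{-j}\,{\mathcal T}^j\chi_{[0,1]^n},\qquad h=\log Mw.$$
Then $w\in L^2$ and ${\mathcal T}w\le Cw$. For every cube $Q$ this gives
$$\log w_Q\le\inf_Qh\le h_Q\le\log w_Q+C.$$
So $h$ is a height function with $[h]\le C$, and $\inf h=-\infty$ because $Mw\in L^2$.

Distinct points $x,y$ lie in a cube $P$ of one of the grids with $|x-y|\le\ell(P)\le6|x-y|$. For this cube, $\log w_P\ge\inf_{Q_{xy}}h-C$. If $x,y\in E$ avoid a suitable null set and $|x-y|<r$, then $u_P>0$, and $Tw\le Cw\le CMw$ gives
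$$\tfrac1{16}d(f(x),c_P)\le C+h(x)-\inf_{Q_{xy}}h.$$
The same holds for $y$. We add the two estimates and replace $h$ by $16h$.
\end{proof}

Now let $E$ be bounded and $W_E(f,t)\to0$. Choose $\infty=r_0>r_1>\dots\to0$ with $W_E(f,6r_j)<2^{-j}$, and let $h_j$ be given by Lemma~\ref{lem-point} with $r=r_j$ and $\lambda=2^{-j}$. We will smooth each $h_j$, and add a further height function to cover the set where smoothing changes it too much.

Fix $y_0\in Y$ and let $\phi=d(f,y_0)$. Covering $E$ by finitely many small cubes and arguing as for \eqref{cP}, we see that $e^{s\phi}\in L^1(E)$ for every $s$.

Start with $g_0=0$ and $N_0=0$. Given a height function $g_j$, let $\tilde h_j(x)$ and $\tilde g_j(x)$ be the means of $h_j$ and $g_j$ on $Q(x,s_j)$, and put
\begin{align*}
B_{j+1}&=\{x\in E:\ \phi>N_{j+1}\ \mbox{ or }\ |\tilde h_j-h_j|+|\tilde g_j-g_j|>2^{-j}\},\\
v_{j+1}&=\chi_{B_{j+1}}\exp\big(2^{j+1}(\phi+N_{j+1})\big),\qquad g_{j+1}=2^{-j-1}\log^+Mv_{j+1}.
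\end{align*}
Choosing first $N_{j+1}\ge N_j$ large and then $s_j\le r_{j+1}$ small makes $\|v_{j+1}\|_2$ as small as we wish. Recall that $[\log^+Mv]\le C$ by \cite{CR}, and note that $\log^+Mv\le(Mv)^2$. So we can arrange, for all $i\ge1$, that
$$[g_i]\le C2^{-i},\qquad\|g_i\|_1\le2^{-i}r_i^n,\qquad|B_i|\le2^{-i},\qquad g_i\ge\phi+N_i\ \mbox{ a.e.\ on }B_i.$$

Let $h$ be the sum of $-\log^+|x|$ and all the functions $\tilde h_j,\tilde g_j$, each normalized to have mean zero on $[0,1]^n$. The summands $k$ are uniformly continuous and $\sum[k]\le C$. On a fixed cube, both $\int|k|$ and $\sup(-k)$ are $O([k])$. Thus $h$ is a height function, and
$$[h]_t\le\beta(t):=\sum[k]_t\le C,\qquad\beta(t)\to0\ \mbox{ as }t\to0.$$
Moreover $\inf h=-\infty$. Indeed, each $h_j$ and $g_j$ is a height function, so the mean of each normalized summand $k$ on $Q(0,t)$, $t\ge1$, is at most $[k]$, while the mean of $-\log^+|x|$ tends to $-\infty$. For every summand $k$ and $x\in Q\cap X_h$,
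\begin{equation}\label{summand}
k(x)-k_Q\le h(x)-h_Q+\beta(\ell(Q))\le h(x)-\inf_Qh+\beta(\ell(Q)).
\end{equation}

Let $Z$ be $E\cap X_h$ with the exceptional null sets above and $\limsup B_i$ removed. Take $x,y\in Z$ with $r_{j+1}\le|x-y|<r_j$, and let $Q=Q_{xy}$.

If $x,y\notin B_{j+1}$, we use $(\tilde h_j)_Q\le\inf_Qh_j+C2^{-j}$, which holds because $s_j\le\ell(Q)$. It gives
$$d(f(x),f(y))\le\tilde h_j(x)+\tilde h_j(y)-2(\tilde h_j)_Q+C2^{-j}.$$
If instead, say, $x\in B_{j+1}$, choose $i>j$ with $x\in B_i\setminus B_{i+1}$. Since $(\tilde g_i)_Q\le2^{-i}$,
$$\phi(x)+N_{j+1}\le g_i(x)\le\tilde g_i(x)-(\tilde g_i)_Q+2^{1-i}.$$
Either a bound of the same form holds for $y$, or $\phi(y)\le N_{j+1}$. Also $d(f(x),f(y))\le\phi(x)+\phi(y)$. In all cases \eqref{summand} yields
$$d(f(x),f(y))\le\rho_h(x,y)+2\beta(2|x-y|)+C2^{-j}.$$
This proves Proposition~\ref{p1}.

\section{Proof of Proposition~\ref{p2}}\label{sec-p2}

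\subsection{Regular maps}
We work in a setting which also covers Section~\ref{sec-p3}. Let $h$ be a height function with $[h]\le2^{-n}$, let $X=X_h$, and assume one of the following:
\begin{itemize}
\item $\theta=0$ and $\inf h=-\infty$;
\item $\theta=1$ and every unit cube contains a point where $h\le1$.
\end{itemize}
Put $H(x,r)=\inf_{Q(x,r)}h$ and $m(x,y)=\inf_{Q_{xy}}h$. Since $\inf_Qh-\inf_{2Q}h\le2^n[h]$, we have
\begin{equation}\label{doub}
H(x,2r)\ge H(x,r)-1,\qquad|m(x,y)-H(x,|x-y|)|\le1.
\end{equation}
For $x,y\in X$ define
\begin{align*}
\tau(x,y)&=\min(h(x),h(y))-m(x,y),\\
\sigma'(x,y)&=6+|h(x)-h(y)|+\theta|x-y|,\\
\sigma(x,y)&=\sigma'(x,y)+2\tau(x,y)=6+\rho_h(x,y)+\theta|x-y|.
\end{align*}
By \eqref{doub}, $m(x,z)\ge\min(m(x,y),m(y,z))-3$. Both terms in the minimum are at most $h(y)$, so $\sigma$ satisfies the triangle inequality.

We call a map $g:A\to Y$, $A\subset X$, {\em $(L,D)$-regular} if $d(g(x),g(y))\le L\sigma(x,y)$ for all $x,y\in A$, and
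$$d(g(x),g(y))\le L\sigma'(x,y)\quad\mbox{whenever }\tau(x,y)\le D.$$
For $R\le D\le15R$, a map is $(CL,D)$-regular as soon as
\begin{align}
d(g(x),g(y))&\le L(R+\sigma(x,y))&&\mbox{for all pairs,}\label{far}\\
d(g(x),g(y))&\le L\sigma'(x,y)&&\mbox{for pairs with $\tau\le D$ and $\sigma'<R$.}\label{near}
\end{align}
Indeed, $\tau>D$ implies $\sigma\ge R$, while $\tau\le D$ and $\sigma'\ge R$ imply $R+\sigma\le32\sigma'$. Note that the pairs in \eqref{near} have $\sigma<31R$.

\subsection{Extension at one scale}
The next lemma is the main step. The radial projection in its proof is borrowed from the deformation theorem of Federer and Fleming \cite{FF}.

\begin{lem}\label{lem-one}
Assume $(H_n)$. Let $R\ge3$ be an integer, and let $A,B\subset X$. Suppose that each $x\in B$ has a point $\hat x\in A$ with $\sigma(x,\hat x)\le2^{11}R$. If $\theta=1$, suppose also that $h>15R$ on $B$. Then every $(L,15R)$-regular map $g$ on $A$ has a $(CL,R)$-regular extension to $A\cup B$.
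\end{lem}

\begin{proof}
We may assume $A\cap B=\emptyset$. Divide $B$ into the slabs $B_a=B\cap\{a\le h<a+R\}$, $a\in R\mathbb Z$. We show that, for $D\in\{R,8R\}$, an $(L,D+7R)$-regular map has a $(CL,D)$-regular extension $G$ to the slabs for which $a/R$ has a given parity. The lemma follows by treating the even slabs with $D=8R$, and then the odd ones with $D=R$.

Fix $a$ with $B_a\ne\emptyset$, and put
$$k=a-D-5R,\qquad\Omega=\{h>k\},\qquad t(x)=h(x)-a+2R,\qquad I=[R,4R].$$
The set $\Omega$ is open and is not all of $\Rn$. If $\theta=1$, then $k\ge1$, so $\delta=\dist(\cdot,\Omega^c)\le1$. Let $\cS$ consist of the Whitney cubes of $\Omega$ which meet $B_a$.

\smallskip\noindent{\em Step 1: the paths at the vertices.}
For a vertex $v\in\bigcup\cS$ let
$$V_v=\{x\in X\cap Q(v,\delta(v)/5):t(x)\in I\}.$$
By \eqref{whit}, $V_v$ contains $B_a\cap S$ whenever $v\in S$. If $x,y\in V_v$, then $Q_{xy}\subset\Omega$. Hence $\tau(x,y)\le a+2R-k=D+7R$ and $\sigma(x,y)\le CR$. By regularity,
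$$d(g(x),g(y))\le L(7+|t(x)-t(y)|),\qquad x,y\in A\cap V_v.$$
If $A\cap V_v\ne\emptyset$, choose one point of this set for each value that $t$ takes on it, and apply $(H_n)$ along a geodesic. We obtain $\gamma_v:I\to Y$ with
\begin{equation}\label{path}
d(\gamma_v(t),\gamma_v(t'))\le CL(1+|t-t'|),\qquad d(\gamma_v(t(y)),g(y))\le CL\quad(y\in A\cap V_v).
\end{equation}
If $A\cap V_v=\emptyset$, let $\gamma_v$ be the constant $g(\hat x)$ for one $x\in B_a\cap V_v$. In both cases $d(\gamma_v(t),g(\hat x))\le CLR$ for all $t\in I$ and all $x\in B_a\cap V_v$. So the paths at two vertices of a cube of $\cS$ stay within $CLR$ of each other. Let $\Gamma$ be given by Lemma~\ref{lem-fill}, applied with a sufficiently large multiple of $L$.

\smallskip\noindent{\em Step 2: the projection.}
Let $S\in\cS$ have center $c$. By \eqref{whit} and \eqref{doub},
$$H(c,\ell(S)/4)\le H(c,32\ell(S))+7\le k+7.$$
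By lower semicontinuity there is $z_S\in\frac12S$ with $h(z_S)\le k+7$. In particular $z_S\notin B_a$. Let $\pi_S:S\setminus\{z_S\}\to\partial S$ be the radial projection from $z_S$. It fixes $\partial S$, and
\begin{equation}\label{rad}
|\pi_S(x)-\pi_S(y)|\le C\ell(S)\frac{|x-y|}{|x-z_S|}.
\end{equation}
We define
$$G(x)=\Gamma(\pi_S(x),t(x)),\qquad x\in B_a\cap S.$$
By Step 1 and Lemma~\ref{lem-fill}(a), $d(G(x),g(\hat x))\le CLR$. Thus, once all slabs of the given parity are treated, $G$ satisfies \eqref{far} with constant $CL$.

\smallskip\noindent{\em Step 3: proof of \eqref{near}.}
Let $x\in B_a\cap S$, and let $y\ne x$ be a point in the domain of $G$ with $\tau(x,y)\le D$ and $\sigma'(x,y)<R$. Then $y\in A\cup B_a$, $t(y)\in I$, and $m(x,y)\ge a-R-D=k+4R$. By \eqref{doub}, $H(x,2^{4R-9}|x-y|)\ge k+8$, and likewise for $y$. Therefore
\begin{equation}\label{hole}
|x-y|\le2^{9-4R}\,\dist\big(\{x,y\},\{h\le k+7\}\big)\le\ell(S)/8.
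\end{equation}

Suppose $y\in A$. By \eqref{hole}, $y\in V_v$ for every vertex $v\in S$. By \eqref{path}, all the points $\gamma_v(t(y))$, $v\in S$, are within $CL$ of $g(y)$. Parts (b) and (a) of Lemma~\ref{lem-fill} now give $d(G(x),g(y))\le CL\sigma'(x,y)$.

Suppose $y\in B_a\cap S'$. If $S'=S$, then \eqref{rad} and \eqref{hole} give $|\pi_S(x)-\pi_S(y)|\le C2^{-4R}\ell(S)$. If $S'\ne S$, then $S'$ touches $S$, and we choose $z\in\partial S\cap\partial S'$ by \eqref{box}. Both projections fix $z$, so $\pi_S(x)$ and $\pi_{S'}(y)$ are within $C2^{-4R}\ell(S)$ of $z$. In either case Lemma~\ref{lem-fill}(a) gives $d(G(x),G(y))\le CL\sigma'(x,y)$.
\end{proof}

\subsection{Extension at all scales}
To prove Proposition~\ref{p2}, divide $h$ by $2^nL$ and take $\theta=0$. After multiplying $L$ by $2^n$, we have $d(g(x),g(y))\le L\sigma(x,y)$ on $Z$. We may assume $Z\neq\emptyset$. Put
$$\Delta(x)=\inf_{z\in Z}\sigma(x,z),\qquad X_i=\{2^i\le\Delta<2^{i+1}\}.$$
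Then $\Delta\ge6$, with equality on $Z$, and $|\Delta(x)-\Delta(y)|\le\sigma(x,y)$. Choose $z_x\in Z$ with $\sigma(x,z_x)\le2\Delta(x)$, taking $z_x=x$ on $Z$, and let $\psi(x)=g(z_x)$. Then
\begin{equation}\label{psi}
d(\psi(x),\psi(y))\le L\big(\sigma(x,y)+2\Delta(x)+2\Delta(y)\big).
\end{equation}
We put $G=\psi$ on $\{\Delta<2^{14}\}$, and define $G$ on the sets $X_i$, $i\ge14$, so that
\begin{equation}\label{close}
d(G,\psi)\le CL\Delta.
\end{equation}

For even $i$, let $R=2^{i-6}$. Choose a maximal set $A\subset X_i$ whose distinct points have $\sigma\ge2^i$. On $A$, the map $\psi$ satisfies \eqref{far} with constant $CL$, by \eqref{psi}. It satisfies \eqref{near} trivially, since $31R<2^i$. Lemma~\ref{lem-one} extends it to a $(CL,2^{i-6})$-regular map $G$ on $X_i$.

For odd $i$, let $R=2^{i-11}$. Choose a maximal set $A'\subset X_i$ whose points are at $\sigma$-distance at least $2^i$ from each other and from $X_{i-1}\cup X_{i+1}$. On $A=X_{i-1}\cup A'\cup X_{i+1}$, use $\psi$ on $A'$ and $G$ elsewhere. Then \eqref{far} follows from \eqref{psi} and \eqref{close}. Two distinct points of $A$ with $\sigma<31R$ lie both in $X_{i-1}$ or both in $X_{i+1}$. There $G$ is $(CL,15R)$-regular, because $15R\le2^{i-7}$. So \eqref{near} holds as well, and Lemma~\ref{lem-one} extends the map to $X_i$.

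In both cases \eqref{close} on $X_i$ follows by comparison with a nearby point of $A$. The odd steps show that $d(G(x),G(y))\le CL\sigma(x,y)$ on $X_i\cup X_{i+1}$ for every $i\ge14$.

Finally, let $\Delta(x)\ge\Delta(y)$. If $\sigma(x,y)<2^{-15}\Delta(x)$, then, since $\sigma\ge6$, both points lie in one of these unions. Otherwise the same bound follows from \eqref{psi} and \eqref{close}. This proves Proposition~\ref{p2}.

\section{Proof of Proposition~\ref{p3}}\label{sec-p3}
Let $G$ be an $\epsilon$-fine extension of $f$, with constants $K$ and $r$. Let $R\ge3$ be an integer, to be chosen at the end. The constants $C$ below do not depend on $R$ or $K$. Put $L=\epsilon/R$ and $\ell=2^{4R}$, and enlarge $K$ so that $K\ge R$.

\smallskip\noindent{\em Step 1: localization.}
Let $h_1=Kh/L$, and let $\zeta>0$ be small. The problem is invariant under dilations of $\Rn$. So we may assume that $r\ge4\ell$, that $\eta\le L$ on $(0,4\ell]$, and that $[h_1]_{20\ell}\le\zeta$.

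Let $b(x)$ be the mean of $h_1$ on $Q(x,1)$, and put $h'=h_1-b$. The continuous function $b$ oscillates by at most $C\ell^n\zeta$ on cubes of side $10\ell$. Also $h'\ge-\zeta$, and $h'_Q\le C\ell^n\zeta$ for unit cubes $Q$, hence for all larger cubes. For small $\zeta$ we conclude that $h'\ge-1$, that $[h']\le2^{-n}$, and that $h'$ satisfies the assumption of Section~\ref{sec-p2} with $\theta=1$. Furthermore, $|\rho_{h'}-\rho_{h_1}|\le1$ for $|x-y|\le4\ell$.

From now on $\rho,\tau,\sigma',\sigma$ refer to $h'$ and $\theta=1$. For $|x-y|\le4\ell$ we have
\begin{align}
d(G(x),G(y))&\le L(R+1+\rho(x,y)),&&x,y\in X,\label{Gloc}\\
d(f(x),f(y))&\le L(2+\rho(x,y)/R),&&x,y\in Z.\label{floc}
\end{align}
If $|x-y|>4\ell$, join $x$ to $y$ by at most $C|x-y|/R$ steps of length at most $R+2$, with $h'\le1$ at the intermediate points. Since $h'(x)+h'(y)\le\rho(x,y)+2$, summing \eqref{Gloc} shows that
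\begin{equation}\label{Gglob}
d(G(x),G(y))\le CL(R+\sigma(x,y))\quad\mbox{for all }x,y\in X.
\end{equation}

\smallskip\noindent{\em Step 2: the points of small height.}
Let $Z_0=Z\cap\{h'\le16R\}$, and let $\cS$ be the uniform grid of side $\ell$. For each vertex $v$, choose $x_v\in Z_0\cap Q(v,\ell)$ if this set is nonempty. Otherwise choose $x_v\in Q(v,1)$ with $h'(x_v)\le1$. Let $\gamma_v$ be the constant $G(x_v)$.

By \eqref{Gloc}, the values at the vertices of one cube are within $CLR$ of each other. If the cube contains a point $z\in Z_0$, they are all within $CL$ of $f(z)$, by \eqref{floc}. The last assertion of Lemma~\ref{lem-fill}, together with \eqref{box}, gives $\Gamma:\Rn\to Y$ such that
\begin{align*}
d(\Gamma(x),\Gamma(y))&\le CL(1+|x-y|)&&\mbox{if }|x-y|<R,\\
d(\Gamma(z),f(z))&\le CL&&\mbox{if }z\in Z_0,\\
d(\Gamma(x),G(x))&\le CLR&&\mbox{if }h'(x)\le16R.
\end{align*}

\smallskip\noindent{\em Step 3: the remaining points.}
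Let $T=\{h'\le15R\}$. Choose a maximal set $A'\subset X$ whose points are at $\sigma$-distance at least $31R$ from each other and from $Z\cup T$. On $A=Z\cup T\cup A'$, define $g$ to be $f$ on $Z$, $\Gamma$ on $T\setminus Z$, and $G$ on $A'$. Then $d(g,G)\le CLR$, so \eqref{Gglob} gives \eqref{far} with constant $CL$.

To check \eqref{near}, take distinct $x,y\in A$ with $\tau\le15R$ and $\sigma'<R$. Neither lies in $A'$. If both lie in $Z$, use \eqref{floc}. Otherwise both have $h'\le16R$, so $g$ is within $CL$ of $\Gamma$ at both points, and Step 2 applies. Thus $g$ is $(CL,15R)$-regular.

Lemma~\ref{lem-one} extends $g$ to a map $G'$ on $X$ with $d(G'(x),G'(y))\le C_1L\sigma(x,y)$. Comparison with a nearby point of $A$ gives $d(G',G)\le CLR=C\epsilon$. For $|x-y|\le1$,
$$d(G'(x),G'(y))\le8C_1\epsilon/R+C_1K\rho_h(x,y).$$
Choosing $R\ge16C_1$ makes $G'$ an $(\epsilon/2)$-fine extension of $f$.

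\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec-app}
In this section constants may depend on $Y$.

\subsection{Proof of Theorem~\ref{thm2} parts (i) and (ii)}
Lang and Schlichenmaier \cite{LS} proved that if $X$ has Nagata dimension at most $n$, and $Y$ is complete and Lipschitz $(n-1)$-connected, then $L$-Lipschitz maps from subsets of $X$ to $Y$ have $CL$-Lipschitz extensions. The space $\Hn$ is a connected solvable Lie group with a left invariant metric, so its Nagata dimension is $n$ by \cite{HP}. A map satisfying \eqref{coarse} is $2L$-Lipschitz on a maximal $1$-separated subset of $Z$. Extending it from this subset and then restoring its values on $Z$ proves (i).

A closed $(n-1)$-connected manifold is Lipschitz $(n-1)$-connected \cite[Theorem 5.1]{LS}, which gives the sufficiency in (ii).

Conversely, let $Y\subset\R^\nu$ be a closed submanifold satisfying $(H_n)$, and let $\phi:{\mathbb S}^k\to Y$ be Lipschitz, with $k\le n-1$. In the ball model, define $g((1-2^{-R})\xi)=\phi(\xi)$ for $\xi\in{\mathbb S}^k\subset{\mathbb S}^{n-1}$. By concavity, $s\le CR^{-1}\log(1+2^Rs)$ for $0\le s\le2$. So \eqref{ball} gives \eqref{coarse} with $L=C_\phi/R$.

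Extend $g$ by $(H_n)$. Interpolate the extension linearly in $\R^\nu$ on a fine triangulation of the $(k+1)$-ball bounded by $(1-2^{-R}){\mathbb S}^k$. The resulting continuous map stays within $O(1/R)$ of $Y$, and within $O(1/R)$ of $g$ on the boundary. For large $R$, the nearest point projection onto $Y$ shows that $\phi$ is null-homotopic.

\subsection{Proof of Theorem~\ref{thm2} part (iii)}
Let $Y$ be a Carnot group with identity $e$. Write $\|a\|=d(e,a)$, and $\lambda\cdot a$ for the dilation of $a$ by $\lambda\ge0$. We will fill cells by means of dilations; compare the H\"older extensions of Wenger and Young \cite{WY}.

The proof of Proposition~\ref{p2} uses $(H_n)$ only for \eqref{path} and for parts (a) and (b) of Lemma~\ref{lem-fill}. The paths in \eqref{path} exist in any geodesic space. We prove (a) and (b) directly for $Y$. Then $(H_n)$ follows from \eqref{model} and Proposition~\ref{p2}, applied to multiples of $-\log|x_n|$.

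The standard proof of Chow's theorem (see \cite[Lemma 1.40]{FS}) writes each $a\in Y$ as a product of a fixed number of factors $\exp(t_j(a)V_j)$, with fixed horizontal vectors $V_j$. It does so by removing the coordinates of $a$, one layer at a time, with iterated commutators. The $t_j$ are built from polynomials and the functions $|s|^{1/k}$ and ${\rm sgn}(s)|s|^{1/k}$. They are homogeneous of degree one and locally H\"older. Running through the factors in equal times gives a $C\|a\|$-Lipschitz path $c_a:[0,1]\to Y$ from $e$ to $a$.

For $0\le\lambda\le1$, the path
$$c_b^\lambda(u)=(\lambda\cdot b)\,c_{(\lambda\cdot b)^{-1}b}(u)$$
joins $\lambda\cdot b$ to $b$, is $C\|b\|$-Lipschitz, and is constant for $\lambda=1$. By homogeneity and H\"older continuity, there is $\alpha\in(0,1]$ such that
\begin{equation}\label{holder}
d(c_b^\lambda(u),c_b^{\lambda'}(u))\le C\|b\|\,|\lambda-\lambda'|^\alpha\le C\big(1+\|b\|^{1/\alpha}|\lambda-\lambda'|\big).
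\end{equation}
The case $u=0$ bounds $d(\lambda\cdot b,\lambda'\cdot b)$.

In Lemma~\ref{lem-fill} we may take $L=1$, by dilation. We repeat the induction over cells, with \eqref{log} replaced by
\begin{equation}\label{poly}
d(\Gamma(p,t),\Gamma(q,t'))\le C\big(1+|t-t'|+\min\{R,\,R^C|p-q|/\ell(S)\}\big).
\end{equation}
We also require that $\Gamma(P\times\{t\})$ have diameter at most $C$ when $t$ is good for $P$. These two properties imply (a) and (b). Different cells are compared as before, so it suffices to extend $\Gamma$ from $\partial P\times I$ to $P\times I$.

Fix a vertex $v\in P$, and let $J$ be the closure of the set of times good for $P$. For $t\in J$, the set $\Gamma(\partial P\times\{t\})$ is within $C$ of $\gamma_v(t)$. For such $t$, and on the components of $I\setminus J$ of length at most $1$, give $P\setminus\partial P$ the value $\gamma_v(t)$.

Consider another component, with endpoints $t_0,t_1$ and length $N\in(1,3R]$. Label the endpoints so that $t_0\in J$, unless $J$ is empty. Translate so that $\gamma_v(t_0)=e$, and put
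$$\beta_p(u)=\Gamma(p,t_0+u(t_1-t_0)),\qquad p\in\partial P,\quad0\le u\le1.$$
Then $\|\beta_p(u)\|\le CR$. We deform this family of paths to a single path.

If $t_1\notin J$, use $\lambda\cdot\beta_p$, with $\lambda$ decreasing from $1$ to $0$.

If $t_1\in J$, let $b=\gamma_v(t_1)$. Then $\|b\|\le2N$ and $d(\beta_p(1),b)\le C$. First use $\beta_p(\min(\mu u,1))$, with $\mu$ increasing from $1$ to $2$. Then use the concatenation of $\lambda\cdot\beta_p$ and $c_b^\lambda$, with $\lambda$ decreasing from $1$ to $0$. The jumps between the two stages, and at the point of concatenation, are at most $C$.

In both cases we obtain a family $\beta_p^s$, $0\le s\le1$, with $\beta_p^0=\beta_p$ and $\beta^1_p$ independent of $p$. Its values have norm at most $CR$. Its endpoint values at times in $J$ move by at most $C$. By \eqref{holder} and the induction hypothesis,
$$d(\beta_p^s(u),\beta_q^{s'}(u'))\le C\big(1+N|u-u'|+R^C(|s-s'|+|p-q|/\ell(S))\big).$$
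Use this homotopy radially on the collar $P\setminus\frac12P$, and use $\beta^1$ on $\frac12P$. This gives \eqref{poly} on the component. Times in different components are compared through the endpoints between them, which lie in $J$. This completes the induction.

\subsection{Proof of Theorem~\ref{thm3}}
The algebra $\QC({\mathcal M})$ is a unital $C^*$-subalgebra of $L^\infty({\mathcal M})$. So it equals $C(K)$, where $K$ is its maximal ideal space. A vector $u$ of real $\QC$ functions has no zero on $K$ exactly when ${\rm ess\,inf}\,|u|>0$. We use the classical fact that $\dim K\le m$ if and only if the maps without zeros are uniformly dense in $C(K;\R^{m+1})$ (see \cite{Pears,Rieffel}).

Let $u\in\QC({\mathcal M};\R^{n+1})$ and $\epsilon>0$. Let $U$ be an open cube whose closure lies in a coordinate chart. On $E=\{x\in U:|u(x)|\ge\epsilon\}$, the map $f=u/|u|$ is a Lipschitz function of $u$. By \eqref{nec}, applied to a cutoff of $u$, we have $W_E(f)<\infty$ and $W_E(f,t)\to0$. Theorems~\ref{thm1} and~\ref{thm2} give an extension $F\in\VMO(\Rn;{\mathbb S}^n)$ of $f$.

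On $U$, the map $v=\max(|u|,\epsilon)F$ is bounded and has vanishing mean oscillation. It satisfies $|v|\ge\epsilon$ and $|v-u|\le2\epsilon$. If $\chi$ is a smooth cutoff supported in $U$, then $u+\chi(v-u)$ lies in $\QC$, is within $2\epsilon$ of $u$, and has modulus at least $\epsilon$ where $\chi=1$. Cover ${\mathcal M}$ by finitely many sets $\{\chi_j=1\}$ and make these changes in turn, with $\epsilon_j=10^{-j}\epsilon$. The result is within $\epsilon$ of $u$ and is bounded away from zero. Hence $\dim K\le n$.

For the lower bound, let $u:{\mathcal M}\to\Rn$ be continuous and equal to the coordinate map on a coordinate ball of radius $2$. Suppose that $v\in\QC({\mathcal M};\Rn)$ satisfies $\|v-u\|_\infty<1/4$ and ${\rm ess\,inf}\,|v|>0$. Since $v\in\VMO$, its mollifications at small scales have no zero on the closed unit ball. But they are within $1/2$ of the identity there, which contradicts Brouwer's theorem. Hence $\dim K\ge n$.

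For $n=1$, the density of the $\R^2$-valued maps without zeros is the density of the invertible elements.

\section{Concluding remarks}
The boundedness of $E$ cannot be dropped from Theorem~\ref{thm1}(ii), even for $Y=\R$. Let $E$ be the union of the cubes $Q(3je_1,2^{-j})$, $j\ge1$, and let $f=j$ on the $j$th cube. Then $f$ is the restriction of the $\BMO$ function $\sum_j\min(j,\log_2^+|x-3je_1|^{-1})$, and $W_E(f,t)=0$ for $t\le1$. A $\VMO$ extension would have mean $j-o(j)$ on $Q(3je_1,1)$, whereas these means are $O(\log j)$ for every $\BMO$ function. A criterion for unbounded sets must therefore involve more than the behavior of $W_E(f,t)$ as $t\to0$.

The maps in Theorem~\ref{thm1}(iii) are locally constant on compact sets, so they satisfy the hypotheses of part (ii). Consequently, for a complete target, the $\BMO$ extension property in (i), the $\VMO$ extension property in (ii), and condition $(H_n)$ are all equivalent.

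\end{document}
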